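\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem} \newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}\newtheorem{proposition}{Proposition}
\newcommand{\La}{\Lambda}\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\T}{{\mathbb T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ph}{\varphi}\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The largest hole in a stealthy point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the Fourier transform of the sum of unit masses on a set $\La\subset\R^d$ vanishes for $0<|\xi|<K$, then no ball of radius greater than $2j/K$ is free of $\La$, where $j$ is the first positive zero of the Bessel function $J_{d/2-1}$. We prove that this constant is best possible in every dimension, and find the rate at which it is approached as the density grows. In the plane it exceeds the value predicted by Zhang, Stillinger and Torquato.
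\end{abstract}

\section{Introduction}

A locally finite set $\La\subset\R^d$ is called {\it stealthy}, with density $\rho>0$ and gap $K>0$, if the measure $\mu=\sum_{\lambda\in\La}\delta_\lambda$ is tempered and
\begin{equation}\label{def}
\hat\mu=(2\pi)^d\rho\,\delta_0\quad\mbox{in the ball } |\xi|<K .
\end{equation}
The simplest example is a lattice. When $\rho/K^d$ is large there are many others, which are studied in physics as disordered ground states, see \cite{tzs}.

A {\it hole} of $\La$ is an open ball disjoint from $\La$. Let $R(\La)$ be the supremum of the radii of the holes. G.~Zhang, F.~Stillinger and S.~Torquato \cite{zst} asked how large it can be. Their computations for $d=1,2,3$ led them to the critical value
\begin{equation}\label{zst}
\frac{(d+1)\pi}{2K}.
\end{equation}
S.~Ghosh and J.~Lebowitz \cite{gl} proved that the holes of a stealthy point process have radius at most $C_d/K$, without determining the best constant.

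Below we find this constant, together with the order of the correction caused by the finite density. After a dilation we may assume that $K=2$, and we do so from now on. Set $\alpha=d/2-1$, denote by $j=j_1<j_2<\dots$ the positive zeros of $J_\alpha$, and put
$$
w_k=\frac{2\,|S^{d-1}|\,j_k^{2\alpha}}{J_\alpha'(j_k)^2},
$$
where $|S^{d-1}|$ is the area of the unit sphere.

\begin{theorem}
For every $d\ge1$ there are constants $c,C>0$ with the following properties.

{\rm (i)} Every stealthy set $\La\subset\R^d$ with gap $2$ and density $\rho$ satisfies
$$
R(\La)\le j-c\,\frac{\dist(w_1\rho,\Z)}{\rho}.
$$

{\rm (ii)} For every $\rho\ge C$ there is a periodic stealthy set $\La\subset\R^d$ with gap $2$ and density $\rho$ such that
$$
R(\La)\ge j-\frac{C}{\rho}.
$$
\end{theorem}

Thus for an arbitrary gap the critical radius is $2j/K$, and the error term in (ii) cannot be replaced by $o(1/\rho)$. For $d=1$ and $d=3$ we have $2j=\pi$ and $2j=2\pi$, in agreement with (\ref{zst}). For $d=2$ we have $2j=4.809\ldots>3\pi/2$, so the predicted bound fails in the plane. For large $d$ it is too large, since $2j\sim d$.

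We also describe the sets with an almost critical hole. Let $\sigma_k$ be the uniform probability measure on the sphere $|x|=j_k$, and let $\sigma=\sum_k w_k\sigma_k$.

\begin{theorem}
Let $\La_n$ be stealthy sets with gap $2$ and densities $\rho_n$, and suppose that $\La_n$ has no points in $|x|<r_n$, where $r_n\to j$. Then the measures $\rho_n^{-1}\sum_{\lambda\in\La_n}\delta_\lambda$ converge vaguely to $\sigma$. In particular, for $d\ge2$ no stealthy set has a hole of radius $j$.
\end{theorem}

The number $j$ is known from an extremal problem for band-limited functions, solved by B.~Logan \cite{lo} for $d=1$ and by D.~Gorbachev \cite{go} in general. V.~Yudin \cite{yu} proved the inequality $R(\La)\le j$ for lattices, and our proof of that inequality uses his test function. The new points are the term in (i), which comes from the masses being integers, and the construction in (ii). General methods for replacing a positive quadrature by one with equal weights are given in \cite{sz}, \cite{brv} and \cite{ka}. To obtain the rate $1/\rho$ we combine a quantitative form of the Logan--Gorbachev theorem (Proposition 1) with the rounding procedure of J.~Beck and T.~Fiala \cite{bf}.

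\section{Auxiliary Results}

The Fourier transform is taken with the kernel $e^{-i\xi\cdot x}$. The letters $c,C$ denote positive constants which depend only on $d$, unless stated otherwise.

Let $V$ be the space of real functions in $L^1(\R^d)$ with spectrum in the ball $|\xi|\le2$. For $L\ge1$, let $V_L$ be the space of real trigonometric polynomials on the torus $\T=\R^d/L\Z^d$ with spectrum in the same ball. In both cases $\|\cdot\|$ is the $L^1$ norm with respect to Lebesgue measure, and $\int\ph$ is the integral over $\R^d$ or $\T$. On the torus, $|x|$ is the distance to the origin.

In both spaces we have the inequalities of Bernstein and Plancherel--P\'olya:
\begin{equation}\label{pp}
\|\partial^\beta\ph\|\le2^{|\beta|}\|\ph\|,\qquad
\int\sup_{|y|\le a}|\ph(x+y)|\,dx\le C_a\|\ph\|,\qquad
\sup|\ph|\le C\|\ph\|.
\end{equation}
The last two follow from the identity $\ph=\ph*h$, where $h$ is a fixed Schwartz function with $\hat h=1$ on the ball. The constants do not depend on $L$.

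We will use the following compactness property. Suppose that $\|\ph_n\|\le1$, and that either $\ph_n\in V$, or $\ph_n\in V_{L_n}$ with $L_n\to\infty$. By (\ref{pp}) and Fatou's lemma, a subsequence converges locally uniformly on $\R^d$, with all derivatives, to a function in $V$.

As a first consequence,
\begin{equation}\label{out}
\|\ph\|\le C\int_{|x|>j+3}|\ph(x)|\,dx
\end{equation}
for $\ph\in V$, and for $\ph\in V_L$ when $L$ is large. Otherwise the limit would be a non-zero real-analytic function with compact support.

\begin{lemma}
Let $\mu$ be a positive tempered measure satisfying (\ref{def}) with $K=2$. Then every unit ball has measure at most $C\rho$, and
\begin{equation}\label{sum}
\int\ph\,d\mu=\rho\int\ph,\quad \ph\in V.
\end{equation}
\end{lemma}

\noindent{\bf Proof}. By (\ref{def}), formula (\ref{sum}) holds for Schwartz functions whose spectrum lies in the open ball $|\xi|<2$. Among them there is a non-negative function which exceeds $1$ on the unit ball, and its translates give the first statement. By (\ref{pp}), both sides of (\ref{sum}) are then continuous on $V$.

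Take a real Schwartz function $\psi$ with spectrum in the unit ball and $\psi(0)=1$. Given $\ph\in V$, formula (\ref{sum}) holds for $\ph(tx)\psi((1-t)x)$, $0<t<1$, and these functions tend to $\ph$ in $V$ as $t\to1$. $\Box$

\medskip
The quadrature formula of C.~Frappier and P.~Olivier \cite{fo}, in the form given by G.~Grozev and Q.~Rahman \cite{gr}, states the following. If $\alpha>-1$ and $f$ is an even entire function of exponential type at most $2$ with $r^{2\alpha+1}f(r)\in L^1(0,\infty)$, then
$$
\int_0^\infty f(r)r^{2\alpha+1}\,dr=2\sum_{k\ge1}\frac{j_k^{2\alpha}}{J'_\alpha(j_k)^2}f(j_k).
$$
The mean of a function from $V$ over the sphere $|x|=r$ is such a function of $r$. Applying the formula to $\ph(tx)$, we get
\begin{equation}\label{quad}
\int\ph=t^d\sum_{k\ge1}w_k\int\ph(tx)\,d\sigma_k(x),\quad \ph\in V,\quad 0<t\le1.
\end{equation}

We identify a radial function with its profile, and set
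$$
u(r)=r^{-\alpha}J_\alpha(r).
$$
This is an even entire function. Its zeros are $\pm j_k$, and they are simple. For $\mbox{Re}\,z\ge0$ and $|z|\to\infty$,
\begin{equation}\label{bes}
u(z)=\sqrt{2/\pi}\;z^{-(d-1)/2}\left(\cos\Big(z-\frac{\pi(d-1)}{4}\Big)+O\Big(\frac{e^{|{\rm Im}\,z|}}{|z|}\Big)\right).
\end{equation}

The next result is the source of the rate in Theorem 1(ii).

\begin{proposition}
There is $c>0$ with the following property. If $0<\ep\le j/2$, and $\ph\in V$ is non-negative for $|x|\ge j-\ep$, then
\begin{equation}\label{main}
\int\ph\ge c\,\ep\,\|\ph\|.
\end{equation}
The same is true for $\ph\in V_L$, provided that $L\ge L(\ep)$.
\end{proposition}

\noindent{\bf Proof}. Consider first radial functions in $V$. If (\ref{main}) fails, there are radial $\ph_n\in V$ and $\ep_n\in(0,j/2]$ such that
$$
\|\ph_n\|=1,\qquad \int\ph_n\le\frac{\ep_n}{n},\qquad \ph_n(r)\ge0\ \mbox{ for } r\ge j-\ep_n .
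$$
For $1-\ep_n/j\le t\le1$ all the terms in (\ref{quad}) are non-negative. Keeping only the first one, we obtain
\begin{equation}\label{flat}
0\le\ph_n(r)\le C\ep_n/n,\quad j-\ep_n\le r\le j.
\end{equation}
Pass to a subsequence along which $\ep_n$ converges and $\ph_n\to\ph\in V$ locally uniformly. The negative part of $\ph_n$ is supported in $|x|\le j$, and its integral tends to $1/2$. Hence $\ph\ne0$.

We have $\ph(r)\ge0$ for $r\ge j$, and $\int\ph\le0$ by Fatou's lemma. By (\ref{quad}), $\ph(j_k)=0$ for all $k$. For $k\ge2$ these points are local minima, so that $\ph'(j_k)=0$. We also have $\ph'(j)=0$. If $\ep_n\to0$, this follows from (\ref{flat}) and the mean value theorem. Otherwise (\ref{flat}) shows that $\ph$ vanishes on an interval ending at $j$.

Therefore $\ph/u^2$ is an entire function of one variable. The function $z^{d-1}\ph(z)$ has type at most $2$ and is integrable on $\R$, so it is $O(e^{2|{\rm Im}\,z|})$. By (\ref{bes}), the quotient $\ph/u^2$ is uniformly bounded on the circles $|z|=\pi m+\pi(d-1)/4$, where $m$ is a large integer. Thus it is a constant. However, (\ref{bes}) shows that $u^2$ is not integrable on $\R^d$. So $\ph=0$, a contradiction.

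For a general $\ph\in V$, apply the radial case to its average $\ph_0$ over rotations and use (\ref{out}):
$$
\int\ph=\int\ph_0\ge c\ep\int_{|x|>j}\ph_0=c\ep\int_{|x|>j}|\ph|\ge c_1\ep\|\ph\|.
$$

We may assume that $c_1j\le1$. Fix $\ep$, and suppose that for arbitrarily large $L$ some $\ph_L\in V_L$, non-negative for $|x|\ge j-\ep$, satisfies $\|\ph_L\|=1$ and $\int\ph_L<c_1\ep/5$. Its negative part has integral at least $1/4$. A limit $\ph\in V$ is then non-negative for $|x|\ge j-\ep$, and satisfies $\|\ph\|\ge1/4$ and $\int\ph\le c_1\ep/5$. This contradicts the inequality above. So the proposition holds with $c=c_1/5$. $\Box$

\medskip
We now show that masses can be rounded to integers at a cost which does not depend on how large they are.

\begin{lemma}
Let $\nu$ be a positive measure on $\T$ with finite support and integer total mass. There is a measure $\nu'$ with non-negative integer masses, supported in the support of $\nu$, such that
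\begin{equation}\label{round}
\left|\int\ph\,d\nu-\int\ph\,d\nu'\right|\le C_0\|\nabla\ph\|,\quad\ph\in V_L,
\end{equation}
where $C_0$ depends only on $d$.
\end{lemma}

\noindent{\bf Proof}. Partition $\T$ into equal cubes with side between $1/2$ and $1$, and order them so that consecutive cubes share a face. List the atoms of $\nu$ cube by cube, and cut the list into consecutive portions of mass one, splitting atoms where necessary. This writes $\nu$ as a sum of probability measures. The {\it run} of a portion consists of all cubes from the first to the last one that it charges. Call a portion {\it long} if its run has more than one cube.

Replace every long portion by a unit mass at one of its atoms. The integral of $\ph$ changes by at most the sum of the oscillations of $\ph$ on the closed cubes of the run. Each cube belongs to the runs of at most two long portions. By (\ref{pp}), the total change is at most $C\|\nabla\ph\|$.

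What is left in a cube $Q$ is a measure $\nu_Q$ of integer total mass. Let $x_Q$ be the center of $Q$, and let $e_1=1,e_2,\dots$ be the monomials $(x-x_Q)^\beta$, listed in order of increasing degree. They are bounded by $1$ on $Q$, and the index of $(x-x_Q)^\beta$ is at most $(1+|\beta|)^d$.

Suppose that exactly $m>0$ masses of $\nu_Q$ are not integers. Then $m\ge2$. We can vary these $m$ masses along a line without changing the integrals of $e_1,\dots,e_{m-1}$. Do so until one of them first becomes an integer, and repeat the step until all of them are integers. Every mass stays between the two integers adjacent to its initial value. The total mass never changes. The integral of $e_i$ does not change while $m>i$, so that altogether it changes by at most $i$.

By Taylor's formula, the integral of $\ph$ changes by at most
$$
\sum_{\beta\ne0}\frac{(1+|\beta|)^d}{\beta!}\,|\partial^\beta\ph(x_Q)|.
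$$
By (\ref{pp}), we have $\sum_Q|\partial^\beta\ph(x_Q)|\le C2^{|\beta|}\|\nabla\ph\|$ for $\beta\ne0$. Summation over $Q$ and $\beta$ gives (\ref{round}). $\Box$

\section{Proof of Theorem 1}

\noindent{\bf Part (i)}. Consider the radial functions
$$
\Phi(x)=\frac{u(|x|)^2}{|x|^2-j^2},\qquad \Psi(x)=\frac{a\,u(|x|)^2}{(|x|^2-j^2)^2},
$$
where $a>0$ is chosen so that $\Psi=1$ on the sphere $|x|=j$. Their profiles are even entire functions of type $2$, and by (\ref{bes}) both are $O(|x|^{-d-1})$. By the Paley--Wiener theorem they belong to $V$. Formulas (\ref{quad}) and (\ref{sum}) give
\begin{equation}\label{two}
\sum_{\lambda\in\La}\Phi(\lambda)=0,\qquad \sum_{\lambda\in\La}\Psi(\lambda)=w_1\rho .
\end{equation}
Observe that $\Phi<0$ for $|x|<j$ and $\Phi\ge0$ elsewhere.

Translates of $\La$ are stealthy, so we may put the center of any given hole at the origin. Let $r$ be its radius. If $r>j$, the first equality in (\ref{two}) forces $\La$ to lie on the spheres $|x|=j_k$, $k\ge2$. The function $\Psi$ vanishes there, which contradicts the second equality. Hence $r\le j$.

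By Lemma 1, at most $C\rho$ points of $\La$ lie in $|x|<j$, and at each of them $|\Phi|\le C(j-r)$. So (\ref{two}) implies
$$
\sum_{\lambda\in\La}|\Phi(\lambda)|=2\sum_{\lambda\in\La,\,|\lambda|<j}|\Phi(\lambda)|\le C\rho\,(j-r).
$$

Let $D$ be the ball $|x|<(j_1+j_2)/2$. On $[0,(j_1+j_2)/2]$ the profile of $\Phi$ vanishes only at $j$, the zero is simple, and $\Psi-1$ also vanishes there. Outside $D$ we have $0\le\Psi\le C\Phi$. Thus $|\Psi-1_D|\le C|\Phi|$ on $\R^d$, and
$$
\big|\,w_1\rho-\#(\La\cap D)\big|\le C\rho\,(j-r).
$$
Since $\#(\La\cap D)$ is an integer, this proves (i).

\medskip
\noindent{\bf Part (ii)}. We construct a positive quadrature on a large torus which has no nodes in the hole and contains a grid of unit masses. We then round the other masses, and correct the error by moving the points of the grid.

\medskip
{\it Step 1: the grid.} Let $L$ be large, and let $s>0$ be such that $L/s$ is an integer. Denote by $G$ the set of points $g\in s\Z^d/L\Z^d$ with $|g|\ge j+2$. For all sufficiently small $s$,
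\begin{equation}\label{grid}
c\|\psi\|\le s^d\sum_{g\in G}|\psi(g)|,\qquad
s^d\sum_{g\in G}\sup_{|y|\le1}|\psi(g+y)|\le C\|\psi\|,\qquad\psi\in V_L,
\end{equation}
with constants independent of $s$ and $L$. The second inequality follows from (\ref{pp}). For the first, note that the cubes of side $s$ centered at the points of $G$ cover the set $|x|>j+3$. By (\ref{pp}), the integral of $|\psi|$ over their union differs from $s^d\sum|\psi(g)|$ by at most $Cs\|\psi\|$. It remains to apply (\ref{out}).

Let $W$ be the space of linear functionals on $V_L$ which vanish on constants, with the norm dual to $\|\nabla\ph\|$. For a family $y=(y_g)_{g\in G}$ of vectors in $\R^d$, set $|y|_\infty=\max|y_g|$, and define $Ty,F(y)\in W$ by
$$
Ty(\ph)=\sum_{g\in G}y_g\cdot\nabla\ph(g),\qquad
F(y)(\ph)=\sum_{g\in G}\big(\ph(g+y_g)-\ph(g)\big).
$$
Apply the first inequality in (\ref{grid}) to the first derivatives of $\ph$. By the Hahn--Banach theorem, every $\ell\in W$ can be written as
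\begin{equation}\label{inv}
\ell=Ty,\qquad |y|_\infty\le C_1s^d\|\ell\|_W .
\end{equation}
The second inequality, applied to the second derivatives of $\ph$, together with Bernstein's inequality gives
\begin{equation}\label{lip}
\|F(y)-F(y')-T(y-y')\|_W\le C_2\,\eta\, s^{-d}\,|y-y'|_\infty
\end{equation}
whenever $|y|_\infty,|y'|_\infty\le\eta\le1$. Similarly, if $G'$ is obtained from $G$ by removing at most two points and $|y|_\infty\le\eta$, then (\ref{grid}) and (\ref{pp}) give
\begin{equation}\label{onto}
\sum_{g\in G'}|\nabla\ph(g+y_g)|\ge\big((c_3-C_3\eta)s^{-d}-C_3\big)\|\nabla\ph\|.
\end{equation}

Fix $\eta\in(0,1]$ such that $C_1C_2\eta\le1/2$ and $C_3\eta\le c_3/2$. Then fix $s_0>0$ so small that for $s\le s_0$ the inequalities (\ref{grid}) hold, the coefficient in (\ref{onto}) is positive, and $2C_0C_1s^d\le\eta$. Both $\eta$ and $s_0$ depend only on $d$. In what follows we take $s\in[s_0/2,s_0]$.

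We claim that
\begin{equation}\label{solve}
\mbox{if } \|\ell\|_W\le C_0,\mbox{ then } F(y)=\ell \mbox{ for some } y \mbox{ with } |y|_\infty\le\eta.
\end{equation}
Start with $y^0=0$, and choose $y^{n+1}-y^n$ by (\ref{inv}) so that $T(y^{n+1}-y^n)=\ell-F(y^n)$. By (\ref{lip}) and induction,
$$
\|\ell-F(y^n)\|_W\le2^{-n}C_0,\qquad |y^{n+1}-y^n|_\infty\le2^{-n-1}\eta .
$$
The limit of $y^n$ satisfies (\ref{solve}).

\medskip
{\it Step 2: a positive quadrature.} Set $\ep=A/\rho$, where $A$ is a large constant and $\rho\ge2A/j$. Choose a large $L\ge L(\ep)$ for which $N=\rho L^d$ is an integer, and let
$$
X=\{x\in\T:|x|\ge j-\ep\}.
$$
If $\ph\in V_L$ is non-negative on $X$, then by Proposition 1 and (\ref{grid}),
$$
\rho\int\ph-\sum_{g\in G}\ph(g)\ge(cA-Cs_0^{-d})\|\ph\|.
$$
Fix $A$, depending only on $d$, so that the right-hand side is non-negative.

The evaluations at the points of $X$ generate a convex cone in the dual of $V_L$. This cone is closed, since $V_L$ is finite-dimensional and contains the constants, and $X$ is compact. By the separation theorem, the functional on the left belongs to the cone. So there is a positive measure $\nu$ with finite support in $X$ such that
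$$
\rho\int\ph=\sum_{g\in G}\ph(g)+\int\ph\,d\nu,\quad\ph\in V_L .
$$
Taking $\ph=1$, we see that $\nu$ has integer total mass $N-\#G$.

\medskip
{\it Step 3: unit masses.} Let $\nu'$ be given by Lemma 2. The functional $\ell(\ph)=\int\ph\,d(\nu-\nu')$ belongs to $W$ and has norm at most $C_0$. Take $y$ as in (\ref{solve}). Let $x_1,\dots,x_N$ be the points $g+y_g$, $g\in G$, together with the atoms of $\nu'$, repeated according to their masses. All of them lie in $X$, and
\begin{equation}\label{des}
\sum_{i=1}^N\ph(x_i)=\rho\int\ph,\quad\ph\in V_L .
\end{equation}

It remains to make the points distinct. The difference of the two sides of (\ref{des}) defines a smooth map from $\T^N$ to $W$. By (\ref{onto}), its differential at $(x_1,\dots,x_N)$ is onto, and it remains onto when any two of the points are kept fixed. Hence the nearby solutions of (\ref{des}) form a manifold on which each map $(x_i,x_l)$, $i\ne l$, to $\T^2$ is a submersion. The sets $\{x_i=x_l\}$ are therefore nowhere dense in this manifold. So (\ref{des}) has a solution with distinct points, all of which satisfy $|x_i|\ge j-2\ep$.

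Let $\La$ be the preimage of this solution in $\R^d$. It is a periodic set of density $\rho$, and by (\ref{des}) its Fourier coefficients vanish for $0<|\xi|\le2$. Thus $\La$ is stealthy with gap $2$, and $R(\La)\ge j-2A/\rho$. $\Box$

\section{Proof of Theorem 2}

By Lemma 1, the normalized measures have uniformly bounded mass on unit balls. So it suffices to show that every vague limit $\nu$ of a subsequence equals $\sigma$. The convergence also holds in the sense of tempered distributions. Hence $\nu$ satisfies (\ref{def}) with $\rho=1$, and by Lemma 1 and (\ref{quad}),
\begin{equation}\label{same}
\int\ph\,d\nu=\int\ph\,d\sigma,\quad\ph\in V.
\end{equation}
The measure $\nu$ is supported in $|x|\ge j$, where $\Phi\ge0$. Taking $\ph=\Phi$, we see that it is supported on the spheres $|x|=j_k$.

Fix $k$, and let $\nu_k$ be the part of $\nu$ on the $k$-th sphere. Apply (\ref{same}) to
$$
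\ph(x)=\frac{u(|x|)}{|x|^2-j_k^2}\,h(x),
$$
where $h$ is any real Schwartz function with spectrum in the unit ball. The first factor is bounded and has spectrum in the closed unit ball, so that $\ph\in V$. This factor is a non-zero constant on the $k$-th sphere and vanishes on the others. We get $\int h\,d(\nu_k-w_k\sigma_k)=0$. Thus the Fourier transform of $\nu_k-w_k\sigma_k$, which is an entire function, vanishes on a ball. Hence $\nu_k=w_k\sigma_k$.

For the last statement, take a constant sequence $\La_n$ and note that $\sigma$ has no atoms when $d\ge2$. $\Box$

\begin{remark}
1. For $d=1$ the measure $\sigma$ is $\pi$ times the Dirac comb on $\pi/2+\pi\Z$. For $d=3$ it is carried by the spheres of radii $\pi k$. In these two dimensions the zeros of $J_\alpha$ coincide with those of the cosine in (\ref{bes}). With $K=2$, formula (\ref{zst}) is the approximation to $j$ given by this cosine.

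2. A uniformly random translate of the periodic set in Theorem 1(ii) is a stationary stealthy point process with the same holes. So the constant $2j$ is also best possible for the processes considered in \cite{gl}. We do not claim that it can be approached by mixing processes.
\end{remark}

\end{document}
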